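\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cont}{cont}

\begin{document}

\title{Finite Gr\"obner--Shirshov bases and biautomatic structures for the crystal monoids of all finite-dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the crystal monoid of any finite-dimensional representation of a connected complex reductive group is biautomatic and has a finite complete rewriting system, and that its algebra has a finite Gr\"obner--Shirshov basis. In particular, the Plactic monoids of types $E_6$, $E_7$, $E_8$ and $F_4$ are biautomatic. For the classical Plactic algebra of rank $n$, we give a finite Gr\"obner--Shirshov basis on $2^{n-1}$ generators, in place of the $2^n-1$ columns. We also show that for $n\geq4$ there is no finite complete rewriting system on the usual generators, whatever the ordering, and that over any generating set such a system has size at least exponential in $n$.
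\end{abstract}

\section{Introduction}

The Plactic monoid $M_n$ is the set of Young tableaux on $n$ symbols, multiplied by Schensted insertion; see \cite[Chapter~5]{lothaire}. It can also be built from the crystal $X$ of the natural representation of $GL_n(\mathbb{C})$, by identifying words over $X$ that occupy the same place in isomorphic components of tensor powers of $X$. This construction makes sense for the crystal $X$ of any finite-dimensional representation of a connected reductive group, and yields the \emph{crystal monoid} $\Pl(X)$. Among these monoids are the Plactic monoids that Littelmann \cite{littelmann} attached to the semisimple Lie algebras.

Cain, Gray \& Malheiro \cite{cgm} proved that $M_n$ has a finite complete rewriting system on the $2^n-1$ columns, so that its algebra has a finite Gr\"obner--Shirshov basis (see also Bokut et al.\ \cite{bokut}), and that $M_n$ is biautomatic. They later extended both results to types $B_n$, $C_n$, $D_n$ and $G_2$, by analysing the tableaux of each type \cite{crystal}. Hage treated rewriting in type $C_n$ independently \cite{hagec}, and then gave finite complete rewriting systems for Littelmann's monoids using the path model \cite{hage}. To our knowledge, biautomaticity has not been established in types $E_6$, $E_7$, $E_8$ and $F_4$, and neither property has been established for a general $X$. In general $\Pl(X)$ contains only some of the irreducible crystals, and neither property passes to finitely generated submonoids.

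Our main result is that \emph{every such monoid $\Pl(X)$ has a finite complete rewriting system and is biautomatic, and its algebra has a finite Gr\"obner--Shirshov basis} (Theorems~\ref{thm:fcrs} and~\ref{thm:biauto}). The proof uses neither tableaux nor the classification of root systems. It rests on the observation that multiplication by a fixed element disturbs only a bounded factor of the other element (Lemma~\ref{lem:shield}).

Several of the tools are borrowed. Factorization through Cartan components underlies the frank words of Lascoux \& Sch\"utzenberger \cite{keys} and the higher-rank graphs of Matassa \& Yuncken \cite{my}. Highest weights are handled by the methods of standard monomials and Graver bases \cite{sturmfels}, and our transducers are versions of the word-difference machines of \cite{epstein}. When the group is a torus, $\Pl(X)$ is commutative; here finite complete systems are due to Diekert \cite{diekert} and automatic structures to Cain \cite{cain}.

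We then ask how economical such a rewriting system can be in the classical case. Kubat \& Okni\'nski \cite{ko} showed that, for the degree-lexicographic order on the usual generators, there is a finite Gr\"obner--Shirshov basis in rank $3$ but not in higher rank. We show that in rank at least $4$ no other order helps, and indeed that there is no finite complete rewriting system at all on these generators (Theorem~\ref{thm:usual}). On the other hand, $2^{n-1}$ generators suffice (Theorem~\ref{thm:half}). Finally, the exponential size of the system in \cite{cgm} cannot be avoided by any choice of generators (Theorem~\ref{thm:size}).

\section{Preliminaries}

We refer to \cite{book} for rewriting systems and to \cite{berstel} for rational relations. An order on words is \emph{admissible} if it is a well-order compatible with concatenation. If the rules $l\to r$ of a complete rewriting system decrease an admissible order, then over any field the binomials $l-r$ form a Gr\"obner--Shirshov basis of the monoid algebra for that order \cite{heyworth}.

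The empty word is $\varepsilon$, and $u=_Mv$ means that $u$ and $v$ represent the same element of $M$. A \emph{cross-section} is a language containing exactly one representative of each element. The set $\N$ contains $0$, and $\leq$ on $\N^m$ is the coordinatewise order. Dickson's lemma says that $\N^m$ has no infinite antichain.

\subsection{Crystal monoids}

Let $G$ be a connected complex reductive group, with weight lattice $\Lambda$, dominant weights $\Lambda^+$, simple coroots $\alpha_i^\vee$ and longest Weyl group element $w_0$. Define $i^*$ by $\alpha_{i^*}^\vee=-w_0\alpha_i^\vee$. Let $B(\lambda)$ be the crystal of the irreducible representation of highest weight $\lambda$, with its usual functions $\wt$, $\epsilon_i$ and $\varphi_i$. An element of a crystal is \emph{highest} if all $\epsilon_i$ vanish on it, and \emph{lowest} if all $\varphi_i$ do. We use the following standard facts \cite{kashiwara,hongkang}.

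\begin{itemize}
\item[(C1)] $B(\lambda)$ is finite and connected. It has a unique highest element $b^+_\lambda$ and a unique lowest element $b^-_\lambda$. They are the only elements of weights $\lambda$ and $w_0\lambda$ respectively, and $\varphi_i(b^+_\lambda)=\langle\lambda,\alpha_i^\vee\rangle$ and $\epsilon_i(b^-_\lambda)=\langle\lambda,\alpha_{i^*}^\vee\rangle$. For each $b\in B(\lambda)$, the weight $\lambda-\wt b$ is a sum of simple roots.
\item[(C2)] The tensor product is associative and respects isomorphisms. A tensor product of crystals $B(\lambda)$ is a disjoint union of such crystals, with the same multiplicities as for the corresponding representations. A Kashiwara operator acts on $b\otimes b'$ by acting on one of the two factors.
\item[(C3)] $b\otimes b'$ is highest if and only if $b$ is highest and $\epsilon_i(b')\leq\varphi_i(b)$ for all $i$. It is lowest if and only if $b'$ is lowest and $\varphi_i(b)\leq\epsilon_i(b')$ for all $i$.
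\end{itemize}

Let $\Pl(G)$ be the disjoint union of all the $B(\lambda)$. An element $b\in B(\lambda)$ has \emph{shape} $\sh b=\lambda$. The component of $b\otimes b'$ is uniquely isomorphic to some $B(\nu)$, and the product $bb'$ is the image of $b\otimes b'$ in $B(\nu)$. This makes $\Pl(G)$ a monoid, whose identity $1$ is the element of $B(0)$.

Let $X$ be the crystal of a finite-dimensional rational representation $V$ of $G$. Identifying $X^*$ with $\bigsqcup_kX^{\otimes k}$ gives a homomorphism $X^*\to\Pl(G)$. Its image is the crystal monoid
\[
\Pl(X)=\bigsqcup_{\lambda\in S}B(\lambda),
\]
where $S\subseteq\Lambda^+$ is the additive monoid of highest weights of irreducible summands of the $V^{\otimes k}$, for $k\geq0$. Since $\Lambda^+$ is finitely generated, $\Pl(G)$ itself has this form. The monoids of \cite{cgm,crystal} arise from the natural representations of the groups of the corresponding types.

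\begin{lemma}\label{lem:fg}
The monoid $S$ is finitely generated.
\end{lemma}

\begin{proof}
Let $R\subseteq\mathbb{C}[G]$ be the unital algebra generated by the matrix coefficients of $V$, with $G$ acting by right translation. Its irreducible summands are those of the $V^{\otimes k}$. Hence $S$ is the set of weights of $R^U$, where $U$ is the maximal unipotent subgroup given by the positive roots. By the Had\v{z}iev--Grosshans theorem \cite[Theorem~9.4]{grosshans}, the $U$-invariants of a finitely generated commutative rational $G$-algebra form a finitely generated algebra. So $R^U$ is generated by finitely many weight vectors, and their weights generate $S$.
\end{proof}

\subsection{Biautomatic structures}

Let $M$ be a monoid with a finite generating alphabet $Y$, and let $L\subseteq Y^*$ be a regular language mapping onto $M$. For $y\in M$, put
\[
L_y=\{(u,v)\in L\times L:uy=_Mv\},\qquad {}_yL=\{(u,v)\in L\times L:yu=_Mv\}.
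\]
A pair of words becomes a word over pairs of symbols when the shorter word is padded, either on the right or on the left. Following \cite{cgm}, we call $(Y,L)$ a \emph{biautomatic structure} if, for each $y\in Y\cup\{\varepsilon\}$, both paddings of $L_y$ and both paddings of ${}_yL$ are regular languages.

\begin{proposition}[{\cite[Corollary~2.5]{fs}; see also \cite[\S~2]{cgm}}]\label{prop:sync}
If $R$ is a rational relation and $\bigl||u|-|v|\bigr|$ is bounded for $(u,v)\in R$, then both paddings of $R$ are regular.
\end{proposition}

Rational relations are closed under finite union, inversion, composition (written from left to right), homomorphic images, and intersection with products of regular languages \cite{berstel}.

\section{Complete rewriting systems \& Gr\"obner--Shirshov bases}

\subsection{Factorizations}

By (C1) and (C3), the component of $b\otimes b'$ has highest element of the form $b^+_{\sh b}\otimes x'$ and lowest element of the form $x\otimes b^-_{\sh b'}$. Therefore
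\begin{equation}\label{eq:shape}
\sh(bb')=\sh b+\wt x'=w_0\wt x+\sh b'
\end{equation}
for some $x\in B(\sh b)$ and $x'\in B(\sh b')$.

Call a sequence $(b_1,\ldots,b_k)$ in $\Pl(G)$ \emph{frank} if $\sh(b_1\cdots b_k)=\sum_r\sh b_r$. Let $h:\Lambda\to\Z$ be the sum of the positive coroots. It is non-negative on $\Lambda^+$ and positive on simple roots. So (C1) and \eqref{eq:shape} give
\begin{equation}\label{eq:height}
h(\sh(b_1\cdots b_k))\leq\sum_rh(\sh b_r),
\end{equation}
with equality exactly for frank sequences. Consequently, if a sequence is cut into consecutive groups, it is frank if and only if each group is frank and the sequence of products of the groups is frank.

\begin{lemma}\label{lem:factor}
If $\sh b=\lambda_1+\cdots+\lambda_k$ with each $\lambda_r$ dominant, then there is a unique factorization $b=b_1\cdots b_k$ with $\sh b_r=\lambda_r$ for all $r$.
\end{lemma}

\begin{proof}
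The crystal $B(\lambda_1)\otimes\cdots\otimes B(\lambda_k)$ has exactly one element of weight $\sh b$, and that element is highest. So exactly one component is isomorphic to $B(\sh b)$.
\end{proof}

Write $\mu\sqsubseteq\nu$ if $\nu-\mu$ is dominant. For $0\sqsubseteq\mu\sqsubseteq\nu\sqsubseteq\sh b$, let $b[\mu,\nu]$ be the middle factor in the factorization of $b$ with shapes $\mu$, $\nu-\mu$, $\sh b-\nu$. Grouping the terms of a factorization into four factors shows that
\begin{equation}\label{eq:segments}
b[\mu,\nu]\,b[\nu,\xi]=b[\mu,\xi]\qquad(0\sqsubseteq\mu\sqsubseteq\nu\sqsubseteq\xi\sqsubseteq\sh b).
\end{equation}

The next lemma takes the place of an insertion algorithm. For $\mu,\kappa\in\Lambda^+$, say that $\mu$ \emph{$N$-shields} $\kappa$ if $\langle\mu,\alpha_i^\vee\rangle\geq N$ whenever $\langle\kappa,\alpha_i^\vee\rangle>0$.

\begin{lemma}\label{lem:shield}
Let $p,s,y\in\Pl(G)$. Suppose that all $\epsilon_i$ and $\varphi_i$ are at most $N$ on $B(\sh y)$, and that $\sh s$ $N$-shields $\sh p$.
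\begin{enumerate}
\item If $(p,s)$ is frank, then so is $(p,sy)$.
\item If $(s,p)$ is frank, then so is $(ys,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\sh p$ and $\mu=\sh s$. For part~1, let $p'\otimes s'\otimes y'$ be the highest element in the component of $p\otimes s\otimes y$. By (C2), $p'\otimes s'$ is in the component of $p\otimes s$, and $s'\otimes y'$ is in that of $s\otimes y$. By (C3), $p'\otimes s'$ is highest, and it has weight $\kappa+\mu$ because $(p,s)$ is frank. So $p'=b_\kappa^+$ and $s'=b_\mu^+$. By (C3) again and the shielding hypothesis,
\[
\epsilon_i(y')\leq\min\{N,\langle\kappa+\mu,\alpha_i^\vee\rangle\}\leq\langle\mu,\alpha_i^\vee\rangle
\]
for all $i$. Thus $s'\otimes y'$ is highest, and $\sh(psy)=\kappa+\mu+\wt y'=\kappa+\sh(sy)$.

For part~2, the same reasoning shows that the lowest element in the component of $y\otimes s\otimes p$ has the form $y'\otimes b_\mu^-\otimes b_\kappa^-$, with
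\[
\varphi_i(y')\leq\min\{N,\langle\mu+\kappa,\alpha_{i^*}^\vee\rangle\}\leq\langle\mu,\alpha_{i^*}^\vee\rangle.
\]
Hence $y'\otimes b_\mu^-$ is the lowest element in the component of $y\otimes s$, and comparing weights gives $w_0\sh(ysp)=w_0\sh(ys)+w_0\kappa$.
\end{proof}

\subsection{Normal forms}

From here to the end of Section~\ref{sec:biauto}, let $M=\Pl(X)$. By Lemma~\ref{lem:fg}, we may fix generators $g_1,\ldots,g_m$ of $S$, with $m\geq1$. Define $\pi:\Z^m\to\Lambda$ by $\pi(a)=\sum_ja_jg_j$. Order $\N^m$ by comparing the tuples $(h(\pi(a)),a_1,\ldots,a_m)$ lexicographically. This is a well-order $\prec$ compatible with addition.

Let $\Delta\subseteq\N^m$ consist of the vectors that are $\prec$-least among those with the same image under $\pi$. Then $\pi$ maps $\Delta$ bijectively onto $S$. Compatibility with addition shows that $\Delta$ is closed downwards under $\leq$. By Dickson's lemma, $\N^m\setminus\Delta$ has finitely many $\leq$-minimal elements.

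Write $\chi_J$ for the indicator vector of $J\subseteq\{1,\ldots,m\}$, and introduce the finite alphabet
\[
C=\bigl\{c_{J,b}:\emptyset\neq J\subseteq\{1,\ldots,m\},\ b\in B(\pi(\chi_J))\bigr\},
\]
where $c_{J,b}$ represents $b$. A word $w=c_{J_1,b_1}\cdots c_{J_k,b_k}$ has \emph{type} $\tau(w)=\sum_r\chi_{J_r}$. It is \emph{nested} if $J_1\supseteq\cdots\supseteq J_k$, and \emph{frank} if $(b_1,\ldots,b_k)$ is frank.

In a nested word of type $a$ we must have $J_r=\{j:a_j\geq r\}$. So its first $r$ letters have type $a\wedge r$, the vector with coordinates $\min\{a_j,r\}$. By Lemma~\ref{lem:factor}, an element $b$ of shape $\pi(a)$ is represented by exactly one nested word $W(b,a)$ of type $a$. Its $r$-th letter represents $b[\pi(a\wedge(r-1)),\pi(a\wedge r)]$. Hence
\[
K=\{w\in C^*:w\text{ is nested and frank, and }\tau(w)\in\Delta\}
\]
is a cross-section of $M$.

Order $C$ totally, so that $c_{J,b}$ precedes $c_{J',b'}$ whenever $|J|>|J'|$. Put $w\ll w'$ if $\tau(w)\prec\tau(w')$, or if the types agree and $w$ lexicographically precedes $w'$. There are finitely many words of each type, and none of them is a proper prefix of another. So $\ll$ is admissible.

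\begin{lemma}\label{lem:least}
The words in $K$ are the $\ll$-least representatives of the elements of $M$. In particular, every factor of a word in $K$ lies in $K$.
\end{lemma}

\begin{proof}
Let $W(b,a)\in K$, and let $w$ be the least word representing $b$. Minimality gives $h(\pi(\tau(w)))\leq h(\pi(a))=h(\sh b)$, so $w$ is frank by \eqref{eq:height}. Thus $\pi(\tau(w))=\pi(a)$. Since $a\in\Delta$, minimality gives $\tau(w)=a$.

Suppose that $w$ and $W(b,a)$ first differ at position $r$, where their letters have index sets $J$ and $J_r$ respectively. Then $\chi_J\leq a-(a\wedge(r-1))$, so $J\subseteq J_r$. If $J=J_r$, the two letters agree by Lemma~\ref{lem:factor}. Hence $|J|<|J_r|$ and $W(b,a)\ll w$, a contradiction. The last assertion holds because $\ll$ is compatible with concatenation.
\end{proof}

Fix $N_0\geq1$ that bounds all $\epsilon_i$ and $\varphi_i$ on the crystals $B(\pi(\chi_J))$, and all coordinates of the minimal elements of $\N^m\setminus\Delta$.

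\begin{lemma}\label{lem:local}
If every factor of $w\in C^*$ of length at most $N_0+1$ lies in $K$, then $w\in K$.
\end{lemma}

\begin{proof}
We use induction on $|w|$, and may assume that $|w|>N_0+1$. Write $w=ysp$, where $y$ is a letter and $|s|=N_0$. Then $ys\in K$ by hypothesis and $sp\in K$ by induction. In particular, $w$ is nested.

The first $N_0$ letters of $w$ form a word of $K$, so $\tau(w)\wedge N_0\in\Delta$. A minimal element of $\N^m\setminus\Delta$ lying below $\tau(w)$ would also lie below $\tau(w)\wedge N_0$, which is impossible. Hence $\tau(w)\in\Delta$.

The words $s$ and $p$ are frank, so their shapes are $\pi(\tau(s))$ and $\pi(\tau(p))$. Each index $j$ occurring in $p$ occurs in all $N_0$ letters of $s$. Therefore $\sh s$ $N_0$-shields $\sh p$. By Lemma~\ref{lem:shield}(2), the elements represented by $ys$ and $p$ form a frank pair. Both words are frank, so $w$ is frank.
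\end{proof}

Let $\overline{w}$ denote the word of $K$ that represents the same element as $w$, and put
\[
\mathcal{T}=\{w\to\overline{w}:w\in C^*\setminus K,\ |w|\leq N_0+1\}.
\]

\begin{theorem}\label{thm:fcrs}
Let $X$ be the crystal of any finite-dimensional rational representation of a connected complex reductive group. Then $(C,\mathcal{T})$ is a finite complete rewriting system for $\Pl(X)$. Over any field, the algebra of $\Pl(X)$ has a finite Gr\"obner--Shirshov basis over $C$ for a weighted degree-lexicographic order.
\end{theorem}

\begin{proof}
There are finitely many rules, and they hold in $M$. By Lemma~\ref{lem:least} they decrease $\ll$, so the system is noetherian. By Lemmata~\ref{lem:least} and~\ref{lem:local}, its irreducible words form the cross-section $K$. Hence it is confluent and presents $M$.

Give a word of type $a$ the degree $t^mh(\pi(a))+\sum_jt^{m-j}a_j$, where $t$ is a positive integer. This degree is additive and positive on letters. For large $t$, each of the finitely many rules that lower the type also lowers the degree. The other rules preserve the degree and are lexicographically decreasing.
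\end{proof}

By the theorems of \cite{squier} and \cite{anick} on monoids with finite complete rewriting systems, we obtain:

\begin{corollary}
Every monoid $\Pl(X)$ has finite derivation type and is of type left and right $\mathrm{FP}_\infty$.
\end{corollary}

\section{Biautomaticity}\label{sec:biauto}

The language $K$ is regular, since it is defined by finitely many forbidden factors. To multiply a word of $K$ by a fixed element, we shall extract a bounded factor, multiply that factor, and merge the result back in. We first check that types change by a bounded amount.

\begin{lemma}\label{lem:types}
For each $y\in M$, the vector $\tau(v)-\tau(u)$ takes only finitely many values for $(u,v)\in K_y\cup{}_yK$.
\end{lemma}

\begin{proof}
By \eqref{eq:shape}, its image under $\pi$ takes finitely many values. So it suffices to show, for each $\nu\in\Lambda$, that there are finitely many vectors $x=a'-a$ with $a,a'\in\Delta$ and $\pi(x)=\nu$.

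The positive and negative parts of such a vector satisfy $x^+\leq a'$ and $x^-\leq a$, so they lie in $\Delta$. If there were infinitely many such vectors, Dickson's lemma would give two of them, $x\neq z$, with $x^+\leq z^+$ and $x^-\leq z^-$. Then $z^+-x^+$ and $z^--x^-$ lie in $\Delta$ and have the same image under $\pi$. So they are equal, whence $x=z$, a contradiction.
\end{proof}

\subsection{Extracting a factor by transducer}

For $H\in\N$, let $D_H$ be the finite set of elements whose shape is $\pi(e)$ for some $e\in\{0,\ldots,H\}^m$. Form a transducer with state set $D_H$, having an edge from $d$ to $d'$ labelled $(c,c')\in(C\cup\{\varepsilon\})^2$ whenever $dc=_Mc'd'$. Let $R_H(d,d')$ be the rational relation formed by the labels of paths from $d$ to $d'$. Induction on the length of a path gives
\begin{equation}\label{eq:sound}
(u,v)\in R_H(d,d')\implies du=_Mvd'.
\end{equation}

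\begin{lemma}\label{lem:extract}
Let $a=f+e$, where $f\in\N^m$ and $e\in\{0,\ldots,H\}^m$. Let $b$, $p$, $s$ have shapes $\pi(a)$, $\pi(f)$, $\pi(e)$ respectively.
\begin{enumerate}
\item If $b=ps$, then $(W(b,a),W(p,f))\in R_H(1,s)$.
\item If $b=sp$, then $(W(p,f),W(b,a))\in R_H(s,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\max_ja_j$. For $0\leq r\leq k$, put $\lambda_r=\pi(a\wedge r)$ and $\mu_r=\pi(f\wedge r)$. Note that
\begin{equation}\label{eq:lag}
0\leq(a\wedge r)-(f\wedge r)\leq e.
\end{equation}
The $r$-th letter of $W(b,a)$ represents $b_r=b[\lambda_{r-1},\lambda_r]$.

For part~1, put $p_r=b[\mu_{r-1},\mu_r]$. The product of these elements is $b[0,\pi(f)]=p$. By Lemma~\ref{lem:factor}, they are represented by the successive letters of $W(p,f)$, followed by empty words. By \eqref{eq:lag}, the elements $d_r=b[\mu_r,\lambda_r]$ are defined and lie in $D_H$. We have $d_0=1$ and $d_k=s$, and \eqref{eq:segments} gives
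\[
d_{r-1}b_r=b[\mu_{r-1},\lambda_r]=p_rd_r.
\]
Thus $d_0,\ldots,d_k$ is a path with the required label.

For part~2, put $\delta=\pi(e)$ and $p_r=b[\delta+\mu_{r-1},\delta+\mu_r]$. Again these are represented by the letters of $W(p,f)$, followed by empty words. By \eqref{eq:lag}, the elements $d_r=b[\lambda_r,\delta+\mu_r]$ are defined and lie in $D_H$. Now $d_0=s$, $d_k=1$ and
\[
d_{r-1}p_r=b[\lambda_{r-1},\delta+\mu_r]=b_rd_r.\qedhere
\]
\end{proof}

\subsection{Right- and left-multiplication by transducer}

\begin{lemma}\label{lem:rational}
For each $y\in M$, the relations $K_y$ and ${}_yK$ are rational.
\end{lemma}

\begin{proof}
Choose $N$ bounding all $\epsilon_i$ and $\varphi_i$ on $B(\sh y)$, and the absolute values of all coordinates of the vectors in Lemma~\ref{lem:types}. Put $D=D_{2N}$ and $R=R_{2N}$. It suffices to prove that
\begin{align*}
K_y&=(K\times K)\cap\bigcup_{s\in D,\ sy\in D}R(1,s)\circ R(1,sy)^{-1},\\
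{}_yK&=(K\times K)\cap\bigcup_{s\in D,\ ys\in D}R(s,1)^{-1}\circ R(ys,1).
\end{align*}
If $(u,v)$ lies in the first right-hand side, then \eqref{eq:sound} gives a word $w$ with $u=_Mws$ and $v=_Mwsy$, so $(u,v)\in K_y$. If it lies in the second, we get $u=_Msw$ and $v=_Mysw$, so $(u,v)\in{}_yK$.

Conversely, let $(u,v)\in K_y\cup{}_yK$. Write $u=W(b,a)$ and $a'=\tau(v)$, and put
\[
e=a\wedge N,\qquad f=a-e,\qquad e'=a'-f.
\]
If $f_j>0$, then $e_j=N$ and $e'_j=N+a'_j-a_j$. If $f_j=0$, then $a_j\leq N$ and $e'_j=a'_j$. It follows that $e'\in\{0,\ldots,2N\}^m$ and that $\pi(e)$ $N$-shields $\pi(f)$.

Suppose that $(u,v)\in K_y$. Factorize $b=ps$ with $\sh p=\pi(f)$ and $\sh s=\pi(e)$. By Lemma~\ref{lem:shield}(1),
\[
\sh(sy)=\sh(by)-\sh p=\pi(e').
\]
Let $w=W(p,f)$. Lemma~\ref{lem:extract}(1), applied to $b=ps$ and to $by=p(sy)$, gives $(u,w)\in R(1,s)$ and $(v,w)\in R(1,sy)$.

If $(u,v)\in{}_yK$, factorize $b=sp$ with $\sh s=\pi(e)$ and $\sh p=\pi(f)$ instead. Lemma~\ref{lem:shield}(2) gives $\sh(ys)=\pi(e')$. With $w=W(p,f)$, Lemma~\ref{lem:extract}(2) gives $(w,u)\in R(s,1)$ and $(w,v)\in R(ys,1)$.
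\end{proof}

\subsection{Deducing biautomaticity}

We now return to the alphabet $X$. For each non-empty $J$, choose $k_J$ such that $B(\pi(\chi_J))$ occurs in $X^{\otimes k_J}$, and put $k_\emptyset=0$. Choose a homomorphism $\psi:C^*\to X^*$ sending each $c_{J,b}$ to a word of length $k_J$ that represents $b$. Then $L=\psi(K)$ is a regular cross-section of $M$.

\begin{theorem}\label{thm:biauto}
Let $X$ be the crystal of any finite-dimensional rational representation of a connected complex reductive group. Then $(X,L)$ is a biautomatic structure for $\Pl(X)$.
\end{theorem}

\begin{proof}
Let $y\in M$. The relations $L_y$ and ${}_yL$ are the images of $K_y$ and ${}_yK$ under $\psi\times\psi$, so they are rational by Lemma~\ref{lem:rational}. If $u\in K$ has type $a$, then
\[
|\psi(u)|=\sum_{r\geq1}k_{\{j\,:\,a_j\geq r\}}.
\]
Replacing $a$ by $a'$ changes at most $\sum_j|a_j-a'_j|$ terms of this sum. So Lemma~\ref{lem:types} bounds the difference in length for pairs in $L_y\cup{}_yL$, and Proposition~\ref{prop:sync} applies.
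\end{proof}

Automatic monoids have word problem solvable in quadratic time \cite[Corollary~3.7]{campbell}. Taking $\Pl(X)=\Pl(G)$ with $G$ semisimple and simply connected gives:

\begin{corollary}
The Plactic monoid of every complex semisimple Lie algebra, including those of types $E_6$, $E_7$, $E_8$ and $F_4$, is biautomatic and has word problem solvable in quadratic time.
\end{corollary}

\section{Generators \& size in the classical case}

Let $A=\{1<\cdots<n\}$. The monoid $M_n$ is generated by $A$ subject to
\[
xzy=zxy\quad(x\leq y<z),\qquad yxz=yzx\quad(x<y\leq z).
\]
We write $\equiv$ for equality in $M_n$, and $\cont w=(|w|_1,\ldots,|w|_n)$ for the \emph{content} of $w$. A \emph{column} is a non-empty strictly decreasing word. Tableaux are drawn with the longest row at the bottom, and $\alpha\succeq\beta$ means that the column $\alpha$ can stand immediately to the left of the column $\beta$ in a tableau. We use the following standard facts; see \cite[Chapter~5]{lothaire}.
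\begin{itemize}
\item Each word $w$ is equivalent to the column reading of a unique tableau $P(w)$. A symbol commutes with any column containing it.
\item (Greene's theorem.) The number of cells in the first $k$ rows, respectively columns, of $P(w)$ is the greatest total length of $k$ disjoint non-decreasing, respectively strictly decreasing, subsequences of $w$.
\item Restriction of words to an interval of $A$ respects $\equiv$. So does the map $\theta$ that reverses a word and replaces each $x$ by $n+1-x$.
\item $M_n$ has $\Theta(R^{n(n+1)/2})$ elements of length at most $R$, as one sees by counting Gelfand--Tsetlin patterns.
\end{itemize}
The \emph{height} of a word $w$ over $\{1,2\}$ is $|w|_2-|w|_1$, and its \emph{depth} is minus the least height of a (possibly empty) prefix. The relations preserve depth and reduce each such word to some $1^i(21)^j2^k$. So two words are equal in $M_2$ exactly when they have the same content and depth.

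\subsection{Halving the number of generators}

\begin{theorem}\label{thm:half}
The monoid $M_n$ has a finite complete rewriting system, and its algebra over any field has a finite Gr\"obner--Shirshov basis, on $2^{n-1}$ generators.
\end{theorem}

\begin{proof}
Take a letter $c_\alpha$ for each column $\alpha$ over $\{1,\ldots,n-1\}$, and a letter $t$ for $n$. Call a word
\[
t^{e_0}c_{\alpha_1}t^{e_1}\cdots c_{\alpha_k}t^{e_k}
\]
\emph{reduced} if $\alpha_1\succeq\cdots\succeq\alpha_k$, if $e_0,\ldots,e_{k-1}\in\{0,1\}$, and if $e_{i-1}\leq e_i$ whenever $|\alpha_i|=|\alpha_{i+1}|$.

A tableau over $A$ arises uniquely from a tableau over $\{1,\ldots,n-1\}$ as follows. In each group of columns of equal length, put $n$ on top of some number of the leftmost columns; then append some copies of $n$ to the bottom row. Schensted insertion shows that $n\alpha\beta\equiv\alpha n\beta$ when $\alpha\succeq\beta$ and $|\alpha|=|\beta|$. So in the column reading we may move the symbols $n$ in front of the rightmost columns of each group instead. This is a bijection from tableaux to reduced words, which therefore form a cross-section.

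The reduced words are exactly the words irreducible under the rules
\begin{align*}
ttc_\alpha&\to tc_\alpha t,\\
tc_\alpha c_\beta&\to c_\alpha tc_\beta&&(\alpha\succeq\beta,\ |\alpha|=|\beta|),\\
c_\alpha t^ec_\beta&\to\text{its reduced form}&&(\alpha\not\succeq\beta,\ e\in\{0,1\}),
\end{align*}
all of which hold in $M_n$. Order words by first comparing their \emph{skeletons} $c_{\alpha_1}\cdots c_{\alpha_k}$ degree-lexicographically, with longer columns preceding shorter ones, and then comparing $(e_0,\ldots,e_k)$ lexicographically. This order is admissible.

The first two kinds of rule fix the skeleton and lower the exponent vector. In the third kind, the right-hand side has the columns of $P(\alpha\beta)$ as its skeleton, by restriction to $\{1,\ldots,n-1\}$. By \cite[Lemma~3.1]{cgm}, this tableau has either one column, or two columns of which the first is longer than $\alpha$. So every rule decreases the order, and the system is complete.
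\end{proof}

\subsection{The usual generators}

Suppose, aiming at a contradiction, that $M_4$ has a cross-section over $\{1,2,3,4\}$ consisting of the words that avoid finitely many factors, each of length at most $\ell$. Call these words \emph{normal}. Factors of normal words are normal, and
\begin{equation}\label{eq:glue}
\text{if $uv$ and $vw$ are normal and $|v|\geq\ell$, then $uvw$ is normal.}
\end{equation}
The image of this cross-section under $\theta$ is another of the same kind. So whatever we prove about all such cross-sections remains true after applying $\theta$.

\begin{lemma}\label{lem:ranktwo}
If $x<y$, then $xyx$ and $yxy$ are normal.
\end{lemma}

\begin{proof}
Rename $x,y$ as $1,2$. The normal words over $\{1,2\}$ form a cross-section of $M_2$, recognized by a deterministic automaton with $Q$ states, say. A \emph{loop} in a normal word is a non-empty factor that starts and ends at the same state. We claim that some normal word has a loop of height $0$.

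Let $w$ be the normal form of $1^Q(21)^k2^Q$, with $k$ large. The heights of its prefixes start and end at $0$ and have minimum $-Q$. If they never exceed $Q$, then two prefixes share both state and height, and the claim holds. Otherwise they visit both $Q$ and $-Q$. A factor of height at least $Q$ contains a loop of positive height: compare the states at which it first reaches heights $0,\ldots,Q$. The analogous statement holds for negative heights. Hence $w=pv_1qv_2rv_3s$, where the $v_i$ are loops whose heights have signs $+,-,+$ or $-,+,-$. The map $\theta$ of $M_2$ exchanges these cases, so assume the first.

All the words $w_{i,j,l}=pv_1^iqv_2^jrv_3^ls$ are normal. Since $\cont v_2$ and $\cont v_3$ are linearly independent, there are integers $a,b,c$ with
\[
a\cont v_1+b\cont v_2+c\cont v_3=0,\qquad a>|q|+|v_2|.
\]
Take $j$ and $l$ large, and then $i$ much larger. The words $w_{i,j,l}$ and $w_{i+a,j+b,l+c}$ have the same content, and both have the depth of $pv_1$. So they are equivalent. But consider their prefixes of length $|pv_1^{i+a}|$. The height exceeds that of $pv_1^i$ by at most $|q|+|v_2|$ in the first word, and by at least $a$ in the second. So the words are distinct, a contradiction. This proves the claim.

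Let $v$ be the primitive root of a loop of height $0$. All powers of $v$ are normal, and so are its $|v|$ distinct cyclic rotations. These rotations must have distinct depths. The rotation starting after a prefix of height $\eta$ has depth $\eta$ plus the depth of $v$. Hence the $|v|$ cyclic positions of $v$ have distinct heights. The two neighbours of the highest position have equal heights, so $|v|=2$. Thus $121$ and $212$ are factors of a power of $v$.
\end{proof}

\begin{lemma}\label{lem:forced}
None of the following words is normal:
\[
zxy\ \ (x\leq y<z),\qquad yzx\ \ (x<y\leq z),\qquad 3431,\qquad 4212.
\]
\end{lemma}

\begin{proof}
For the first two families, Lemma~\ref{lem:ranktwo} covers the words with a repeated symbol. Let $x<y<z$. The sets $\{zxzy,zzxy\}$ and $\{yxzx,yzxx\}$ are equivalence classes, and $zzx$ and $zxx$ are not normal. So $zxzy$ and $yxzx$ are normal, and hence so are $xzy$ and $yxz$. This excludes $zxy$ and $yzx$.

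Suppose that $3431$ is normal, so that the equivalent word $4313$ is not. Any word equivalent to $3^\ell431$ has a decreasing subsequence of length $3$, so it has the form $3^i43^j13^k$ with $j\geq1$. Avoiding $433$ and $4313$ forces $j=1$ and $k=0$. Hence $3^\ell431$ is normal. In the same way, preserving the length of a longest decreasing subsequence while avoiding $332$, $231$, $331$ and $433$ shows that $32\,3^\ell$, $321\,3^\ell$ and $3^\ell43$ are normal.

By \eqref{eq:glue}, both $32\,3^\ell431$ and $321\,3^\ell43$ are normal. But these words, which also appear in \cite{ko}, are equivalent: $32\cdot431\equiv321\cdot43$, and $3$ commutes with all four columns. So $3431$ is not normal. Applying $\theta$ excludes $4212$.
\end{proof}

\begin{theorem}\label{thm:usual}
The monoid $M_n$ has a finite complete rewriting system over $A$ if and only if $n\leq3$. For $n\geq4$, its algebra has no finite Gr\"obner--Shirshov basis over $A$ for any admissible order. Moreover, every finite complete rewriting system for $M_n$ has at least $2n-3$ generators.
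\end{theorem}

\begin{proof}
We first complete the contradiction. The words $2431$ and $4213$ are equivalent and are exchanged by $\theta$, so we may assume that $4213$ is not normal. A \emph{run} of a word is a maximal strictly decreasing factor.

\emph{The words $2(421)^k$ and $(431)^k3$ are normal.} In the normal form of $2(421)^k$, Lemma~\ref{lem:forced} shows that a run beginning with $4$ can only be followed by another such run. So the part starting at the first $4$ consists of $k$ runs. By Greene's theorem it contains $k$ disjoint subsequences $421$. Hence each of these runs is $421$, and the word is $2(421)^k$. This argument did not use the assumption on $4213$, so we may apply $\theta$ to obtain $(431)^k3$. In particular $31431$ is normal, so the equivalent word $43131$ is not.

\emph{The word $(421)^k(431)^l$ is normal for $k,l\geq1$.} Let $w$ be its normal form. By Greene's theorem and the content of $w$, it is a disjoint union of subsequences $421$ and $431$. So it begins with $4$ and ends with $1$. Its restriction to $\{2,3\}$ is equivalent to $2^k3^l$, and so equals $2^k3^l$. Thus no run contains both $2$ and $3$.

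Suppose that some run does not begin with $4$, and take the first such run $\rho$. By Lemma~\ref{lem:forced} and the assumption on $4213$, the preceding run is $431$ and $\rho$ begins with $3$. No symbol $2$ occurs from here on. In a normal word over $\{1,3,4\}$, Lemma~\ref{lem:forced} shows that a run ending with $1$ can only be preceded by another such run. Working back from the end of $w$ gives $\rho=31$, so $w$ contains $43131$, which is impossible. Hence $w$ has exactly $k+l$ runs, each of length at most $3$. Since $|w|=3(k+l)$, each run is $421$ or $431$, and so $w=(421)^k(431)^l$.

Now \eqref{eq:glue} shows that
\[
2(421)^\ell(431)^{\ell+1}\qquad\text{and}\qquad(421)^{\ell+1}(431)^\ell3
\]
are both normal. They are equivalent, since $2$ commutes with $421$, $3$ commutes with $431$, and $2431\equiv4213$. So $M_4$ has no cross-section over $\{1,2,3,4\}$ defined by finitely many forbidden factors.

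For $n\geq4$, a finite complete rewriting system or finite Gr\"obner--Shirshov basis over $A$ would give such a cross-section, namely its irreducible words over $\{1,2,3,4\}$. For $n=3$ a finite complete system is given in \cite[Theorem~1]{ko}, and it restricts to smaller alphabets.

Finally, take a finite complete system for $M_n$ over any alphabet. Its irreducible letters represent distinct non-identity elements, which include the $n$ elements of $A$. If there were at most $n-4$ others, choose a symbol of $A$ occurring in each of them. Four unchosen symbols generate a copy of $M_4$ whose irreducible representatives use only those four letters. This is impossible, so there are at least $2n-3$ letters.
\end{proof}

\subsection{An exponential lower bound}

\begin{lemma}\label{lem:absorb}
Let $v\in A^*$ satisfy $|v|_1\leq\cdots\leq|v|_n$, and partition $A$ into \emph{blocks} according to the value of $|v|_x$. If $s$ and $s'$ have equivalent restrictions to every block, then $v^Ns\equiv v^Ns'$ for all large $N$.
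\end{lemma}

\begin{proof}
It suffices to treat the case where the restrictions are identical words, since that case lets us replace each of $s$ and $s'$ by the concatenation of its restrictions. A tableau is determined by the shapes of its restrictions to initial intervals, and the hypotheses pass to these intervals. So it suffices to show that $P(v^Ns)$ and $P(v^Ns')$ have the same shape.

Fix $k\leq n$, and let $\sigma$ be the sum of the $k$ largest numbers $|v|_x$. Take $k$ disjoint non-decreasing subsequences of $v^Ns$ of greatest total length. This total is at least $N\sigma$. The \emph{level} of a subsequence at a given position is the last symbol it has used, or $1$ if there is none. In all but at most $kn$ copies of $v$, no level changes. From such a copy the subsequences take at most $\sum_{x\in Z}|v|_x\leq\sigma$ symbols, where $Z$ is the set of levels. So, for large $N$, one such copy has $\sum_{x\in Z}|v|_x=\sigma$.

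Let $I$ be the block of $n-k+1$. This set $Z$ contains every symbol above $I$ and no symbol below $I$. For each $x$ above $I$, choose one subsequence at level $x$, give it all occurrences of $x$ after this copy, and remove those occurrences from the other subsequences. The resulting subsequences are disjoint and non-decreasing, and their total length has not dropped. Each now meets $s$ within a single block, so they can be transferred to $v^Ns'$. By symmetry and Greene's theorem, the two shapes agree.
\end{proof}

Consider a deterministic automaton recognizing a cross-section of $M_n$ over any finite generating alphabet, with every state on an accepting path. Two closed paths at one state cannot begin with different letters, since $M_n$ would then grow exponentially. So the cycles of the automaton are pairwise disjoint. The label of a cycle represents a non-identity element, as the language is a cross-section. Call the set of symbols of $A$ occurring in that element the \emph{support} of the cycle.

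\begin{lemma}\label{lem:support}
Some cycle has support of size at least $n/5$.
\end{lemma}

\begin{proof}
The language is a finite union of families
\begin{equation}\label{eq:family}
\{u_0v_1^{i_1}u_1\cdots v_k^{i_k}u_k:i_1,\ldots,i_k\in\N\},
\end{equation}
where the $v_j$ label distinct cycles. Within a family, distinct exponent vectors give distinct paths, and hence distinct elements. Contents and restrictions of these words will mean those of the elements they represent. Put $d=n(n+1)/2$ and $z=n\cdots21$.

\emph{Choosing a family.} For fixed $\delta>0$, there are $\Theta(R^d)$ distinct elements $z^RT$ with $T\in M_n$ of length at most $\delta R$. Families with $k<d$ represent only $O(R^{d-1})$ of them. Letting $\delta\to0$, we find a single family \eqref{eq:family} with $k\geq d$ that represents a sequence of elements $z^RT$ with $R\to\infty$ and $|T|/R\to0$. The exponents are $O(R)$, so we may assume that each $i_j/R$ tends to a limit $t_j$. Call $j$ \emph{active} if $t_j>0$, and put
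\[
\sigma_q=\sum_{j\leq q}t_j\cont v_j\qquad(0\leq q\leq k).
\]
Then $\sigma_k=(1,\ldots,1)$. By restriction to $\{x,x+1\}$ and invariance of depth, every prefix $p$ of a word representing $z^RT$ has $|p|_{x+1}-|p|_x\geq-|T|$. Hence the coordinates of each $\sigma_q$ are non-decreasing.

\emph{Bounding $k$.} Let $\Pi_q$ be the partition of $A$ into the maximal intervals on which $\cont v_j$ is constant for every active $j\leq q$. Define $\Pi'_q$ likewise from the active $j>q$. Let $\beta(\Pi)$ be the number of two-element sets contained in a block of $\Pi$. We claim that
\begin{equation}\label{eq:cut}
k-q\leq n+\beta(\Pi_q),\qquad q\leq n+\beta(\Pi'_q).
\end{equation}

There are $(R+1)^{k-q}$ suffixes $v_{q+1}^{i_{q+1}}u_{q+1}\cdots v_k^{i_k}u_k$ with exponents at most $R$. Their tuples of restrictions to the blocks of $\Pi_q$ take $O(R^{n+\beta(\Pi_q)})$ values. So if the first inequality fails, two distinct suffixes $s,s'$ have equivalent restrictions to every block of $\Pi_q$.

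If $q\geq1$, then for some $N$ the words $v_q^Nu_qs$ and $v_q^Nu_qs'$ have equivalent restrictions to every block of $\Pi_{q-1}$. This is clear if $q$ is inactive, since then $\Pi_{q-1}=\Pi_q$. If $q$ is active, then on each block of $\Pi_{q-1}$ the vector $\sigma_{q-1}$ is constant, so $\cont v_q$ is non-decreasing there, and Lemma~\ref{lem:absorb} applies to that block. Repeating this step down to $\Pi_0=\{A\}$ gives two distinct equivalent words in the family, a contradiction. The vectors $\sigma_k-\sigma_q$ have non-increasing coordinates, so the second inequality follows in the same way after applying $\theta$.

\emph{Choosing $q$.} Let $c$ be the largest size of a support. The zero coordinates of $\sigma_q$ form an initial interval $\{1,\ldots,r\}$. As $q$ goes from $0$ to $k$, the number $r$ falls from $n$ to $0$ in steps of at most $c$. Choose $q$ with $|r-n/2|\leq c/2$.

A symbol $x>r$ occurs in an active $v_j$ with $j\leq q$. Its block in $\Pi_q$ lies in the support of that cycle, and so has size at most $c$. Likewise, a symbol $x\leq r$ occurs in an active $v_j$ with $j>q$, so its block in $\Pi'_q$ has size at most $c$. Therefore
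\[
\beta(\Pi_q)+\beta(\Pi'_q)\leq\binom r2+\binom{n-r}2+n(c-1).
\]
Adding the inequalities \eqref{eq:cut} and using $k\geq n+\binom n2$ gives $r(n-r)\leq nc$. Hence $n^2-c^2\leq4nc$, and so $c\geq(\sqrt5-2)n>n/5$.
\end{proof}

\begin{theorem}\label{thm:size}
Let $n\geq2$. Over any finite generating set, a deterministic automaton recognizing a cross-section of $M_n$ has at least $2^{n/10-1}$ states. In any finite complete rewriting system for $M_n$, the left-hand sides have total length at least $2^{n/10-1}$.
\end{theorem}

\begin{proof}
We may assume that every state lies on an accepting path. Let $Z\subseteq A$ with $|Z|\geq n/2$. Deleting the edges whose labels involve symbols outside $Z$ leaves an automaton for a cross-section of a copy of $M_{|Z|}$. By Lemma~\ref{lem:support}, $Z$ contains the support of a cycle with at least $n/10$ symbols. There are at least $2^{n-1}$ such sets $Z$, and one such support lies in at most $2^{9n/10}$ of them. So there are at least $2^{n/10-1}$ cycles, and they are disjoint.

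The irreducible words of a finite complete rewriting system form a cross-section. It is recognized by an automaton that remembers the longest suffix of its input that is a proper prefix of a left-hand side. There is at least one rule, since $M_n$ is not free, so the number of states is at most the total length of the left-hand sides.
\end{proof}

The system of \cite{cgm} has fewer than $4^n$ rules, each with left-hand side of length $2$. So the least possible total length of the left-hand sides is $2^{\Theta(n)}$. We have not determined the least possible number of generators; by Theorems~\ref{thm:half} and~\ref{thm:usual}, it lies between $2n-3$ and $2^{n-1}$.

\end{document}
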